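\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\vk}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{\bf Closed $p$-elasticae in $\R^n$: classification, stability\\ and convergence of a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
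\maketitle

\begin{abstract}
We classify the closed critical curves of the $p$-elastic energy in $\R^n$ for all $p\in(1,\infty)$: besides the circle and the figure-eight there is exactly one torus knot for each rational number in $(0,\frac12)$.
We compute the Morse index of these knots and prove that for $n\ge3$ only the once covered circle is stable, which answers a question of Gruen and Miura.
As an application, the second order gradient flow of inextensible curves is globally well posed in every dimension and converges exponentially to one of these curves.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a closed curve $\gm$ in $\R^n$, $n\ge2$, with arc length $s$ and curvature $\vk\ge0$. For $1<p<\infty$ its $p$-elastic energy is
\[
E_p(\gm):=\frac1p\int_\gm \vk^p\,ds .
\]
The critical points of $E_p$ among closed curves of given length are called \emph{closed $p$-elasticae}.

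Following Wen \cite{Wen}, Okabe, Pozzi and Wheeler \cite{OPW} introduced a second order gradient flow for $E_p$ on inextensible planar curves. They constructed weak solutions for a short time, and for all times if $p=2$, and pointed to long time existence for other exponents and to full convergence as further questions. To know where a gradient flow of $E_p$ takes a curve, one has to know its equilibria and their stability. Here we determine the equilibria for every $p$ and $n$ and their stability for $n\ge 3$, and we use this to prove convergence.

For $p=2$ the picture is classical. Langer and Singer showed in \cite{LS84}, by means of elliptic functions, that the non-planar closed elasticae are in one-to-one correspondence with the torus knot types $(j,m)$, $0<2j<m$. In \cite{LS85} they proved that only the once covered circle is stable in $\R^3$. For $p\ne2$, planar $p$-elasticae were studied by Watanabe \cite{Wat} and classified by Miura and Yoshizawa \cite{MY}; see \cite{MY2} for stability in the plane. Gruen and Miura \cite{GM} proved that non-planar $p$-elasticae are analytic and three-dimensional unless they have flat cores. They record in \cite[Section 1.3]{GM} as an open problem whether the stability theorem of Langer and Singer holds for $p\neq2$. Recently Gruen \cite{G} proved that every type $(j,m)$ as above is realized by \emph{at least one} embedded closed $p$-elastica on a torus of revolution. His proof is an intermediate value argument, so it does not count the solutions. As for flows with $p\neq 2$, Novaga and Pozzi \cite{NP} obtained global weak solutions and subconvergence for a second order flow of planar networks. Flows of fourth order are treated in \cite{BHV,OW}.

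\bigskip

To state our results, let $I:=\R/L\mathbb Z$. We describe a closed curve of length $L$ by its unit tangent $T=\gm_s$, an element of
\[
\mA:=\Big\{T\in W^{1,p}(I;\R^n)\ \Big|\ |T|=1,\ \int_I T\,ds=0\Big\}.
\]
Then $E_p(\gm)=F_p(T):=\frac1p\int_I|T_s|^p\,ds$. For $\lm\in\R^n$ put
\[
\vk:=|T_s|,\qquad W:=\vk^{p-2}T_s,\qquad G(T,\lm):=W_s+(\vk^p+\lm\cdot T)\,T-\lm .
\]
Closed $p$-elasticae are the curves for which $G(T,\lm)=0$ with some $\lm$. The flow of \cite{OPW}, written in $\R^n$, is
\begin{equation}\label{eq:P}\tag{P}
\partial_tT=G(T,\lm(t)),\qquad T(\cdot,t)\in\mA,\qquad T(\cdot,0)=T_0 .
\end{equation}

\begin{dfn}
A global weak solution of \eqref{eq:P} is a map
\[
T\in L^\infty(0,\infty;W^{1,p}(I))\cap H^1_{\rm loc}([0,\infty);L^2(I))
\]
with values in $\mA$ and $T(0)=T_0$, such that for almost every $t$ the equation $\partial_tT=G(T,\lm(t))$ holds in distributions on $I$ for some $\lm(t)\in\R^n$.
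\end{dfn}

\begin{thm}\label{thm:class}
Let $1<p<\infty$. Up to similarities, reparametrizations and multiple coverings, the closed $p$-elasticae in $\R^n$ are
\begin{enumerate}
\item[{\rm (i)}] the circle and one planar figure-eight;
\item[{\rm (ii)}] if $n\ge3$, exactly one curve $\Gamma_{j,m}$ for each pair of coprime integers with $0<2j<m$.
\end{enumerate}
The curve $\Gamma_{j,m}$ is analytic, non-planar and embedded. It lies on an embedded torus of revolution in $\R^3$ and winds $j$ times around the axis and $m$ times around the core of this torus.
\end{thm}

\begin{thm}\label{thm:stab}
Let $1<p<\infty$.
\begin{enumerate}
\item[{\rm (i)}] For $n=3$ the $d$-fold covering of $\Gamma_{j,m}$ has Morse index $2dm-3$ as a critical point of $F_p$ on $\mA$. The kernel of its second variation is four-dimensional and is generated by rotations and shifts of $s$.
\item[{\rm (ii)}] For $n\ge3$ the only local minimizers of $F_p$ on $\mA$ are the once covered circles.
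\end{enumerate}
\end{thm}

\begin{thm}\label{thm:flow}
Let $1<p<\infty$, $n\ge2$ and $T_0\in\mA$. Then \eqref{eq:P} has exactly one global weak solution. As $t\to\infty$ it converges exponentially fast in $W^{1,p}(I)$ to the tangent of one of the curves of Theorem~\ref{thm:class}, possibly multiply covered.
\end{thm}

In Theorem~\ref{thm:class} the planar part is contained in \cite{MY}, the reduction to $\R^3$ in \cite{GM}, and the existence and shape of the knots in \cite{G}. We include short proofs of these facts because we need the formulas. The new assertion is uniqueness, which makes the list complete. We have not found the index formula in the literature even for $p=2$; note that it depends neither on $p$ nor on $j$.

\bigskip

Section~\ref{sec:2} contains the basic estimates and first integrals. Theorem~\ref{thm:class} is proved in Section~\ref{sec:3}, where the decisive step is Lemma~\ref{lem:key}. The determinant studied there also controls the second variation, and this leads to Theorem~\ref{thm:stab} in Section~\ref{sec:4}. The flow is treated in Section~\ref{sec:5}.

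\subsection{Motivation}

Set $\mL(T):=F_p(T)+\lm\cdot\int_IT\,ds$. Along a variation $T_\ve=(T+\ve V)/|T+\ve V|$ the derivative of $\mL$ at $\ve=0$ is $-\int_IG(T,\lm)\cdot V\,ds$. Moreover
\begin{equation}\label{eq:A}
\int_IG(T,\lm)\,ds=\int_I\vk^p\,T\,ds-A_T\lm,\qquad A_T:=\int_I({\rm Id}-T\otimes T)\,ds .
\end{equation}
Thus \eqref{eq:P} is the $L^2$-gradient flow of $F_p$ on $\mA$, and $\lm=A_T^{-1}\int_I\vk^pT\,ds$ is the multiplier that keeps the curve closed.

The equation $G=0$ describes a spherical pendulum with a non-quadratic kinetic energy. Up to similarity its solutions depend on two parameters $(h,c)$. As in \cite{LS84,G}, the curve closes if a drift $Z(h,c)$ vanishes and an angle $\vt(h,c)$ is a rational multiple of $\pi$. Uniqueness means that $\vt$ is injective on $\{Z=0\}$.

For general $p$ no formula for $Z$ or $\vt$ is available. Instead we express their derivatives through one linear functional $\Lm$, which is negative on positive functions vanishing at the two turning points of the pendulum. If the Jacobian of $(Z,\vt)$ vanished, then $\Lm$ would act on four powers of the curvature as evaluation at a point of a certain hyperbola. Descartes' rule of signs excludes this. Writing such Jacobians in terms of moments is familiar from the stability theory of periodic waves with polynomial nonlinearities, see \cite{BJK}.

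\section{Notation and preliminary results}\label{sec:2}

Throughout, $\|\cdot\|_r$ is the norm of $L^r(I)$, and
\[
q:=\frac p{p-1},\qquad b:=\frac1q\in(0,1),\qquad a:=2b,\qquad \sigma:=\frac b{1+b}.
\]
Note that $a-1$ has the sign of $p-2$. With $\Psi(x):=|x|^{q-2}x$ we have $T_s=\Psi(W)$ and $\vk^p=|W|^q$.

\begin{lem}\label{lem:apriori}
Let $T\in\mA$ and $F_p(T)\le E_0$. Then $A_T\ge C^{-1}{\rm Id}$. If moreover $G=G(T,\lm)\in L^2(I)$, then
\[
|\lm|+\|W\|_{H^1}\le C(1+\|G\|_2),\qquad \|\vk^p\|_\infty\le C(1+\|G\|_2^2).
\]
Here $C=C(p,n,L,E_0)$.
\end{lem}

\begin{proof}
If $x\cdot A_Tx=0$ with $x\ne0$, then $T$ is parallel to $x$ and hence constant, which contradicts $\int_IT\,ds=0$. As $\{T\in\mA\mid F_p(T)\le E_0\}$ is compact in $C^0$, the bound on $A_T$ follows. The bound on $\lm$ then follows from \eqref{eq:A}.

Since $W_s\in L^1$, the map $W$ is continuous, and
\begin{equation}\label{eq:kp}
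(\vk^p)_s=q\,T_s\cdot W_s=q\,T_s\cdot(G+\lm).
\end{equation}
Hence $\|\vk^p\|_\infty\le C+C\|\vk\|_2(1+\|G\|_2)$. Together with $\|\vk\|_2^2\le\|\vk\|_1\|\vk\|_\infty\le C(1+\|\vk^p\|_\infty)$ this gives the bound on $\vk^p$. Finally $\|\vk^p\|_2^2\le C\|\vk^p\|_\infty$, so the definition of $G$ yields the bound on $W$.
\end{proof}

In particular $\int_IT\,ds=0$ is a regular constraint, and the Lagrange multiplier rule applies on $\mA$.

\begin{lem}\label{lem:integrals}
Let $\gm$ be a closed $p$-elastica which is not a covering of a circle. Then $T,W\in C^1$, and after a dilation $\lm=-be$ with $|e|=1$. Put
\[
z:=T\cdot e,\qquad u:=\vk^p,\qquad \rho:=|W|^2=u^a .
\]
There is a constant $h>0$ such that
\begin{equation}\label{eq:EL}
u=h-z,\qquad W_s+(u-bz)T=-be .
\end{equation}
The trivector $T\wedge W\wedge e$ is constant. If $c\ge0$ denotes its norm, then
\begin{equation}\label{eq:z}
z_s^2=u^{2-2a}P\quad\text{where }u>0,\qquad P:=\rho\,(1-z^2)-c^2 .
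\end{equation}
\end{lem}

\begin{proof}
As $W$ is continuous, $T_s=\Psi(W)$ and $G=0$ give $T,W\in C^1$. By \eqref{eq:kp}, $b\vk^p-\lm\cdot T$ is constant. If $\lm=0$, then $\vk$ is a positive constant and $T_{ss}=-\vk^2T$, so $\gm$ covers a circle. Otherwise a dilation achieves $|\lm|=b$. This gives \eqref{eq:EL}, where $h$ is the mean value of $u$. Next, $(T\wedge W)_s=-b\,T\wedge e$, so $T\wedge W\wedge e$ is constant. Its squared norm is $c^2=\rho(1-z^2)-(W\cdot e)^2$, and $z_s=u^{1-a}\,W\cdot e$ where $u>0$.
\end{proof}

By \eqref{eq:EL}, the vector $W_s+\frac{2p-1}{p}\vk^pT-bhT$ is constant. This is the usual Euler--Lagrange equation of $E_p$ with a multiplier for the length, integrated once; conversely, projecting that equation orthogonally to $T$ gives $G=0$. So our $p$-elasticae are those of \cite{MY,GM,G}.

\begin{lem}\label{lem:planar}
Up to isometries, reparametrizations and coverings there is exactly one curve in Lemma~\ref{lem:integrals} with $c=0$, the figure-eight. It has $h<1$ and $T=-e\cos\theta+e'\sin\theta$ for a unit vector $e'\perp e$. The function $w:=|\theta_s|^{p-2}\theta_s$ satisfies
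\begin{equation}\label{eq:pend}
w_s=-b\sin\theta,\qquad |w|^q=h+\cos\theta .
\end{equation}
The zeros of $w$ are simple and have a constant distance $2\ell$. Between them $\theta$ moves monotonically between the values $\pm\arccos(-h)$, and $\theta(s+2\ell)=-\theta(s)$.
\end{lem}

\begin{proof}
Let $x,y$ be the components of $T,W$ orthogonal to $e$. Then $x\wedge y=0$, $x_s$ is a multiple of $y$, and $y_s$ is a multiple of $x$. Hence the line spanned by $x$ and $y$ is locally constant on $\{(x,y)\ne0\}$. This set contains $\{u>0\}$.

Suppose $h\ge1$. Then $T=e$ on $\{u=0\}$. On each component of $\{u>0\}$ the tangent therefore makes a whole number of turns, with speed $u^{1/p}$, along a great circle through $e$. Each turn contributes
\begin{equation}\label{eq:turn}
\int_0^{2\pi}(h-\cos t)^{-1/p}\cos t\,dt=2\int_{-1}^1\frac{z\,(h-z)^{b-1}}{\sqrt{1-z^2}}\,dz>0
\end{equation}
to $\int_Iz\,ds$, while $z=1$ on $\{u=0\}$. This contradicts $\int_Iz\,ds=0$.

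Thus $h<1$. Now $x\ne0$ on $\{u=0\}=\{z=h\}$, so the curve is planar, and \eqref{eq:EL} becomes \eqref{eq:pend}. The assertions about $w$ and $\theta$ follow from \eqref{eq:pend}. The curve closes if and only if $\int_{-1}^hz\,u^{b-1}(1-z^2)^{-1/2}dz=0$. With $z=-1+(1+h)t$ this reads
\[
\int_0^1\frac z{\sqrt{1-z}}\,(1-t)^{b-1}t^{-1/2}\,dt=0 .
\]
The left side is strictly increasing in $h$, negative at $h=0$, and positive near $h=1$ by \eqref{eq:turn}. So exactly one $h$ is possible.
\end{proof}

For the figure-eight we shall use the function $\tilde y:=-W\cdot e$. By \eqref{eq:EL} and $hz<1$,
\begin{equation}\label{eq:super}
u_s=|W|^{q-2}\tilde y,\qquad \tilde y_s+(u-bz)u=b+h(u-bz)>0 .
\end{equation}

We also recall Descartes' rule of signs for real exponents \cite[Part V, Chapter 1]{PS}. If $\alpha_0<\dots<\alpha_k$, then a nontrivial sum $\sum_ic_it^{\alpha_i}$ has at most as many positive zeros as the sequence $c_0,\dots,c_k$ has changes of sign.

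\section{Classification via period integrals}\label{sec:3}

\subsection{The closing conditions}

Now let $c>0$. Then $W\ne0$ and $|z|<1$ everywhere, so $T$ is analytic. The vectors $T,W,e$ span a fixed space, which we identify with $\R^3$ in such a way that $(T\times W)\cdot e=c$. Let $(T,N,B)$ be the Frenet frame and $\tau$ the torsion. From $(T\times W)_s=b\,e\times T$ we get, after a translation,
\begin{equation}\label{eq:moment}
\vk^{p-1}B=T\times W=b\,e\times\gm+ce,\qquad \tau=-\frac{bc}\rho\neq0 .
\end{equation}

The function $f(z):=(h-z)^a(1-z^2)$ is strictly log-concave on the interval $(-1,\min\{1,h\})$ and vanishes at its ends, and $P=f-c^2$. The function $z(s)$ is not constant: otherwise $z\equiv0$ and $W\cdot e\equiv0$, contradicting \eqref{eq:EL}. Hence $(h,c)$ belongs to
\[
\mD:=\{(h,c)\mid h>0,\ c>0,\ c^2<\max f\},
\]
and $z$ oscillates between the two simple zeros $z_-<z_+$ of $P$. We choose $z(0)=z_-$ and denote the half period by $\ell$. Then $z$ is even about $s=0$ and about $s=\ell$.

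The azimuth $\phi$ of $T$ around $e$ satisfies $(1-z^2)\phi_s=(T\times T_s)\cdot e=cu^{1-a}$. By \eqref{eq:z}, the increments of $\gm\cdot e$ and of $\phi$ over half a period are
\[
Z(h,c):=\int_{z_-}^{z_+}\frac{z\,u^{a-1}}{\sqrt P}\,dz,\qquad
\vt(h,c):=\int_{z_-}^{z_+}\frac{c\,dz}{(1-z^2)\sqrt P}.
\]
Conversely, every $(h,c)\in\mD$ determines the data $(T,W)$ at $z=z_-$ up to a rotation about $e$, and thereby a solution of \eqref{eq:EL} on $\R$. It satisfies
\begin{equation}\label{eq:rot}
T(s+2\ell)=\mR\,T(s),
\end{equation}
where $\mR$ is the rotation by $2\vt$ about $e$. If the curve closes, then $\vt\in\pi\mathbb Q$ and $(h,c)$ lies in
\[
\mC:=\{(h,c)\in\mD\mid Z(h,c)=0\}.
\]

For a real analytic function $\psi$ on $[z_-,z_+]$ we set
\[
\av\psi:=\int_0^\ell\psi\,ds=\frac12\oint\frac{\psi\,u^{a-1}}{P^{1/2}}\,dz,\qquad
\Lm(\psi):=-\frac12\oint\frac{\psi\,u^{a-1}}{P^{3/2}}\,dz .
\]
The contour is a thin loop around $[z_-,z_+]$, and the first formula fixes the branch of the root. In this form the integrals $Z$ and $\vt$ are analytic on $\mD$ and can be differentiated under the integral sign. Clearly $\Lm(\psi P)=-\av\psi$. If $\psi(z_\pm)=0$, the contour can be collapsed onto the interval. Therefore
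\begin{equation}\label{eq:sign}
\psi(z_\pm)=0\ \text{ and }\ \psi>0\text{ on }(z_-,z_+)\quad\Longrightarrow\quad\Lm(\psi)<0 .
\end{equation}

We introduce
\[
v:=\frac{(1+b)c^2-\rho}{bhc^2},\qquad R:=b(1-z^2)+zu=R_0+R_1u+R_2u^2,
\]
where $R_0=b(1-h^2)$, $R_1=(1+2b)h$ and $R_2=-(1+b)$.

\begin{lem}\label{lem:id}
On $\mD$ we have $hZ=(1+b)\av{z^2-\sigma}$. On $\mC$ we have
\begin{gather}
\Lm(uv)=\Lm(1),\label{eq:id1}\\
\Lm(R)=0,\qquad \Lm(R_0v+R_1+R_2u)=\frac{(1-b)\ell}{hc^2}>0,\label{eq:id2}\\
\Lm(1/u)-\Lm(v)=\frac{J}{(p-1)c^2},\qquad J:=\av{1/u-1/h}>0.\label{eq:id3}
\end{gather}
\end{lem}

\begin{proof}
Let $'$ denote $d/dz$. Since $P'=-2u^{a-1}R$, the equation $\oint d(\psi P^{-1/2})=0$ reads
\begin{equation}\label{eq:master}
\Lm(\psi R)=\av{u^{1-a}\psi'} .
\end{equation}
The choice $\psi=1$ gives $\Lm(R)=0$. The choice $\psi=P$ gives $\av R=0$, which is the first claim because $R=b+hz-(1+b)z^2$. From $\rho(1-z^2)=P+c^2$ and $\rho=c^2(1+b-bhv)$ we obtain
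\begin{align*}
\rho zR&=(bz-u)P+bhc^2(1-uv),\\
\rho R&=(1+b)P+hc^2\big(R_0v+R_1+R_2u+bh(uv-1)\big).
\end{align*}
For $\psi=\rho z$, $\psi=\rho$ and $\psi=\rho z/u$, the function $u^{1-a}\psi'$ equals $u-az$, $-a$ and $1-(a-1)z/u$, respectively. Inserting this in \eqref{eq:master} and using $\av z=0$ gives in turn \eqref{eq:id1}, \eqref{eq:id2} and $bhc^2\Lm(1/u-v)=(1-b)\av{z/u}$. The last identity is \eqref{eq:id3}, as $\av{z/u}=hJ$. Jensen's inequality and $\av u=h\ell$ show $J>0$.
\end{proof}

Let $u_1:=h-z_+$ and $u_2:=h-z_-$. We write $\bar\rho$ for the affine function that agrees with $t\mapsto t^a$ at $u_1$ and $u_2$.

\begin{lem}\label{lem:turning}
On $\mC$ we have $-z_-z_+>\sigma$. Consequently
\[
z_-<-\sigma,\quad z_+>\sigma,\qquad u_1<h<u_2,\qquad u_1^a>c^2,\qquad \bar\rho(h)>(1+b)c^2 .
\]
\end{lem}

\begin{proof}
Since $\av z=0$ and $\av{z^2}=\sigma\ell$, we have $0<\av{(z-z_-)(z_+-z)}=(-z_-z_+-\sigma)\ell$. At the turning points $\rho=c^2/(1-z_\pm^2)$. This gives all claims except the last. The probability measure on $\{z_-,z_+\}$ with mean zero has second moment $-z_-z_+$, and $\bar\rho(h)$ is the integral of $c^2/(1-z^2)$ with respect to it. By Jensen's inequality, $\bar\rho(h)\ge c^2/(1+z_-z_+)>c^2/(1-\sigma)=(1+b)c^2$.
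\end{proof}

\begin{lem}\label{lem:jac}
We have $\vt_cZ_h-\vt_hZ_c=bhc^2D$, where $D:=\Lm(1)^2-\Lm(u)\Lm(v)$.
\end{lem}

\begin{proof}
Differentiation at fixed $z$ gives $\vt_c=-\Lm(u)$, $\vt_h=bc\Lm(1)$ and $Z_c=c\Lm(u-h)$. For $Z_h$ we differentiate at fixed $u$, so that $\partial_hz=1$ and $\partial_hP=-2z\rho$. Then
\[
Z_h=\ell-\Lm(z^2\rho)=-\Lm(\rho-c^2)=bc^2\Lm(hv-1),
\]
and the claim follows.
\end{proof}

\subsection{Control of the Jacobian}

\begin{lem}\label{lem:key}
For every $p\in(1,\infty)$ we have $D\ne0$ on $\mC$.
\end{lem}

\begin{proof}
Assume $D=0$ at a point of $\mC$.

\smallskip
\emph{Step 1: $\Lm(1)\ne0$.} Otherwise $\Lm(uv)=0$ by \eqref{eq:id1}, and $\Lm(u)=0$ or $\Lm(v)=0$. If $\Lm(u)=0$, then $\Lm$ annihilates $1$, $u$ and $u\rho=u^{1+a}$. So it annihilates the difference between the strictly convex function $u^{1+a}$ and its chord, contradicting \eqref{eq:sign}.

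If $\Lm(v)=0$, then $\Lm$ annihilates $1$, $\rho$ and $\rho^{1/a}((1+b)c^2-\rho)$. The second derivative of the last function with respect to $\rho$ has the sign of $(1-a)(1+b)c^2-(1+a)\rho$. This is negative because $\rho>c^2$, and we reach the same contradiction.

\smallskip
\emph{Step 2: $\Lm$ as a point evaluation.} Put $x:=\Lm(u)/\Lm(1)$. As $D=0$, we have $x\neq0$ and $\Lm(v)=\Lm(1)/x$. Let
\[
y:=\mH(x),\qquad \mH(t):=c^2\Big(1+b-\frac{bh}t\Big).
\]
Then $\Lm(\rho)=y\Lm(1)$ and, by \eqref{eq:id1}, $\Lm(u\rho)=xy\Lm(1)$. Hence
\begin{equation}\label{eq:eval}
\Lm\big(\Pi(u,\rho)\big)=\Lm(1)\,\Pi(x,y)\qquad\text{for all }\Pi\in{\rm span}\{1,X,Y,XY\}.
\end{equation}
The function $R+(1+b)(u-x)^2$ is affine in $u$. So \eqref{eq:eval} and \eqref{eq:id2} give
\[
(1+b)\Lm\big((u-x)^2\big)=\Lm(1)(R_0+R_1x+R_2x^2)=x\,\frac{(1-b)\ell}{hc^2}.
\]
By \eqref{eq:eval} again, $\Lm((u-x)(\bar\rho(u)-\rho))$ equals $\Lm((u-x)^2)$ times the slope of $\bar\rho$, which is positive. We conclude that
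\begin{equation}\label{eq:var}
\Lm\big((u-x)(\bar\rho(u)-\rho)\big)\ \text{ is nonzero and has the sign of }x .
\end{equation}
For $p=2$ we have $\bar\rho(u)=\rho$, and \eqref{eq:var} is already a contradiction.

Let $p\ne2$. Choose $\Pi\ne0$ in ${\rm span}\{1,X,Y,XY\}$ vanishing at $(u_1,u_1^a)$, $(u_2,u_2^a)$ and $(x,y)$. By \eqref{eq:eval} and \eqref{eq:sign}, the function $t\mapsto\Pi(t,t^a)$ has a further zero in $(u_1,u_2)$. It is a combination of the four distinct powers $1,t,t^a,t^{1+a}$. By Descartes' rule it has exactly three positive zeros, and its four coefficients are nonzero and alternate in sign.

\smallskip
\emph{Step 3: the case $p>2$.} Here $\bar\rho(u)>\rho$ on $(u_1,u_2)$, so \eqref{eq:sign} and \eqref{eq:var} exclude $0<x\le u_1$. The exponents are ordered as $0<1<a<1+a$. Hence $\pm\Pi=k_0-k_1X+k_2Y-k_3XY$ with all $k_i>0$. We have $k_0/k_1\ne k_2/k_3$, since otherwise $\Pi(t,t^a)$ would have a single positive zero. The zeros of $\Pi$ with $Y>0$ therefore form the graph of
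\[
\mM(t):=\frac{k_1t-k_0}{k_2-k_3t}
\]
over the open interval $\mathcal I\subset(0,\infty)$ with endpoints $k_0/k_1$ and $k_2/k_3$. This interval contains $u_1$ and $u_2$, and $\mM(u_1)<\mM(u_2)$. So $k_0/k_1<k_2/k_3$, and $\mM(t)/t=(k_1-k_0/t)/(k_2-k_3t)$ increases on $\mathcal I$.

If $x<0$ or $x\ge u_2$, then $y>0$ and hence $x\in\mathcal I$. The same is true if $u_1<x<u_2$. In all cases, then, $x\in\mathcal I$ and $x>u_1$. Using Lemma~\ref{lem:turning} we arrive at the contradiction
\[
y=\mM(x)>u_1^a\,\frac x{u_1}>c^2\max\Big\{1,\frac xh\Big\}\ge c^2\Big(1+b\,\frac{x-h}x\Big)=y .
\]

\emph{Step 4: the case $p<2$.} Here $\bar\rho(u)<\rho$ on $(u_1,u_2)$, so \eqref{eq:sign} and \eqref{eq:var} exclude $x<0$. The exponents are ordered as $0<a<1<1+a$. Hence $\pm\Pi=k_0-k_2Y+k_1X-k_3XY$ with all $k_i>0$, and the zeros of $\Pi$ with $X>0$ form the graph of
\[
\mM(t):=\frac{k_0+k_1t}{k_2+k_3t}.
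\]
Since $\mM(u_1)<\mM(u_2)$, this function is increasing and concave on $[0,\infty)$. We show that $\mM>\mH$ on $(0,\infty)$, which contradicts $\mM(x)=y=\mH(x)$.

For $t\ge h$, Lemma~\ref{lem:turning} gives $\mM(t)\ge\mM(h)\ge\bar\rho(h)>(1+b)c^2>\mH(t)$. For $u_1\le t\le h$ it gives $\mM(t)\ge u_1^a>c^2\ge\mH(t)$.

Finally let $0<t<u_1$. The difference $\mM(t)-t^a$ has no zero in this range and is positive at $t=0$. Also $h^a\ge\bar\rho(h)>(1+b)c^2$. With $r=t/h$ we get
\[
\mM(t)-\mH(t)>(1+b)c^2\Big(r^a+\frac\sigma r-1\Big).
\]
Recall that $\sigma=a/(2+a)$. The weighted inequality of the arithmetic and geometric means, followed by Bernoulli's inequality, yields
\[
r^a+\frac\sigma r=\frac1{1+a}\,(1+a)r^a+\frac a{1+a}\,\frac{1+a}{(2+a)r}
\ge\frac{1+a}{(2+a)^{a/(1+a)}}\ge1 .
\]
This finishes the proof.
\end{proof}

\subsection{The set of closing parameters}

The limiting values of $\vt$ in the next lemma were found by Gruen \cite{G} along a connected subset of $\mC$.

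\begin{lem}\label{lem:arc}
The set $\mC$ is an analytic arc, $\vt:\mC\to(\pi/2,\pi)$ is a diffeomorphism, and $D>0$ on $\mC$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:jac} and \ref{lem:key}, $\mC$ is a one-dimensional analytic submanifold, closed in $\mD$, on which $\vt$ has no critical point. So every component is an arc on which $\vt$ is strictly monotone, and both of its ends leave every compact subset of $\mD$. By Lemma~\ref{lem:turning} we have $h>\sigma$ and $z_+-z_->2\sigma$ on $\mC$. Hence a sequence in $\mC$ leaving every compact set has a subsequence along which either $h\to\infty$, or $c\to0$ and $h\to h_*\in[\sigma,\infty)$.

\smallskip
\emph{The limit $c\to0$.} Suppose $h_*\ge1$. On $[z_-,0]$ we have $P\ge C^{-1}(z-z_-)$ uniformly along the sequence, so this part of the integral $Z$ converges to its value at $(h_*,0)$. Fatou's lemma on $[0,z_+]$ and \eqref{eq:turn} then give $\liminf Z>0$, which is impossible. Thus $h_*<1$.

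Fix a small $\delta>0$. The interval $[-1+\delta,h-\delta]$ contributes $O(c)$ to $\vt$. On the two remaining intervals $f$ is monotone, and
\[
\frac{c\,dz}{(1-z^2)\sqrt P}=\frac u{|R|}\,\Big|d\arccos\frac c{\sqrt f}\Big| .
\]
On each of them the variation of the arccosine tends to $\pi/2$. Moreover $u/|R|=1+O(\delta)$ on the left interval, and $u/|R|=O(\delta)$ on the right one. Therefore $\vt\to\pi/2$.

\smallskip
\emph{The limit $h\to\infty$.} Put $\ve=1/h$ and $k=c^2h^{-a}$. On $\mC$ we have $k=(1-\ve z_+)^a(1-z_+^2)<1-\sigma^2$. By Lemma~\ref{lem:id}, $Z$ is a positive multiple of
\[
\Phi(\ve,k):=\int_{z_-}^{z_+}\frac{(z^2-\sigma)(1-\ve z)^{a-1}}{\sqrt{(1-\ve z)^a(1-z^2)-k}}\,dz .
\]
This function is analytic near $\{0\}\times[0,1-\sigma^2]$, and $\Phi(0,k)=\frac\pi2(1-2\sigma-k)$ with $0<1-2\sigma<1-\sigma^2$. By the implicit function theorem, for large $h_0$ the set $\mC\cap\{h>h_0\}$ is a single graph $c=c(h)$, on which $Z_c<0$. Along this graph $k\to1-2\sigma$ and
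\[
\vt\to\int_{-\sqrt{2\sigma}}^{\sqrt{2\sigma}}\frac{\sqrt{1-2\sigma}\,dz}{(1-z^2)\sqrt{2\sigma-z^2}}=\pi .
\]

\emph{Conclusion.} On any component, the limits of $\vt$ at the two ends are different, so they are $\pi/2$ and $\pi$. In particular every component contains the graph just described. Hence there is only one component, and $\vt$ maps it diffeomorphically onto $(\pi/2,\pi)$. Along the graph $\vt$ increases to $\pi$, so $0<d\vt/dh=-bhc^2D/Z_c$. Thus $D>0$ there, and by connectedness on all of $\mC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemmas~\ref{lem:integrals} and \ref{lem:planar} only the case $c>0$ remains. By Lemma~\ref{lem:arc}, a closed curve has $\vt=\pi(1-j/m)$ with coprime $0<2j<m$, and each such pair corresponds to exactly one point of $\mC$. At this point $\mR$ has order $m$. By \eqref{eq:rot}, $T$ has minimal period $2m\ell$ and its integral over this period is $2mZe=0$. So the curve closes, and we call it $\Gamma_{j,m}$. Since $T$ determines $\lm$, the pair $(h,c)$ is invariant under similarities and reparametrizations. Different pairs $(j,m)$ therefore give different curves.

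Let $(r,\zeta)$ be polar coordinates of the projection of $\gm$ to $e^\perp$. Taking in \eqref{eq:moment} the norm, and the scalar product with $T$, we find
\[
\rho=b^2r^2+c^2,\qquad br^2\zeta_s=-cz .
\]
In particular $r>0$ by Lemma~\ref{lem:turning}. The function $r$ is even and strictly decreasing on $[0,\ell]$. The height $\int_0^sz$ is odd, negative on $(0,\ell)$ and zero at $\ell$. Hence over one period the radius and the height trace a simple closed curve, which is regular because $z_\pm\neq0$. Rotating it about the axis gives an embedded torus containing $\gm$.

The components $(r_s,r\zeta_s)$ of the projection of $T$ have the signs of $(-z_s,-z)$. So this pair winds once counterclockwise around the origin per period, that is, $\phi-\zeta$ increases by $2\pi$. Consequently $\zeta$ changes by $2\vt-2\pi=-2\pi j/m$ per period. The curve meets each parallel of the torus $m$ times, in $m$ different points. It is therefore embedded and has the stated winding numbers.
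\end{proof}

\section{Morse index and stability}\label{sec:4}

\subsection{The second variation at the knots}

Let $n=3$ and let $T$ be the tangent of the $d$-fold covering of $\Gamma_{j,m}$, so that $L=2dm\ell$. On fields $V\in H^1(I;\R^3)$ with $V\cdot T=0$, the second variation of $\mL$ is
\[
Q(V)=\int_I\vk^{p-2}|V_s|^2+(p-2)\vk^{p-4}(T_s\cdot V_s)^2-(\vk^p+\lm\cdot T)|V|^2\,ds .
\]
The second variation of $F_p$ on $\mA$ is the restriction of $Q$ to $\mT:=\{V\mid\int_IV\,ds=0\}$. By invariance, $T_s$ and the fields $\xi\times T$, $\xi\in\R^3$, lie in the kernel of $Q|_\mT$.

\begin{lem}\label{lem:split}
Write $V=\vp T_s+\eta B$ and put $\chi:=\vp_s+c\eta/(\rho\vk)$. There is an analytic function $\mathcal V$ of $z$ such that
\[
Q(V)=(p-1)\int_Iu\chi^2\,ds+Q_0(\eta),\qquad Q_0(\eta):=\int_I\vk^{p-2}\eta_s^2-\mathcal V\eta^2\,ds .
\]
The function $\eta_0:=-z_s/\vk$ solves $(\vk^{p-2}\eta_s)_s+\mathcal V\eta=0$, and
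\begin{equation}\label{eq:eta0}
\vk^{p-2}\eta_0^2=\frac Pu,\qquad \frac{\eta_0}{\rho\vk}=-\Big(\frac1u\Big)_s .
\end{equation}
\end{lem}

\begin{proof}
The Frenet equations give
\[
Q(V)=\int_I\vk^{p-2}\Big[(p-1)\big((\vk\vp)_s-\tau\eta\big)^2+(\eta_s+\tau\vk\vp)^2\Big]-u\eta^2+bz(\vk^2\vp^2+\eta^2)\,ds .
\]
Let $w=\vk^{p-1}$. The $B$-component of the second derivative of \eqref{eq:moment} is $w_{ss}=\tau^2w+bz\vk$. With this, an integration by parts turns the terms quadratic in $\vp$ into $(p-1)u\vp_s^2$. Since $\tau w^2=-bc$ is constant, an integration by parts turns the mixed terms into $-2p\tau w\eta\vp_s=2(p-1)u\vp_s\,c\eta/(\rho\vk)$. Completing the square gives the formula for $Q$.

The identities \eqref{eq:eta0} follow from \eqref{eq:z} and $u^2=\rho\vk^2$. The field $e\times T$ has $\vp=c/u$ and $\eta=\eta_0$, hence $\chi=0$. It generates a symmetry of $\mL$ and so lies in the kernel of $Q$ itself. This is the equation for $\eta_0$.
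\end{proof}

\begin{lem}\label{lem:half}
Let $K:=(p-1)/J$ and $\mu(\eta):=c\int_0^\ell\eta/(\rho\vk)\,ds$. The form
\[
Q_1(\eta):=\int_0^\ell\vk^{p-2}\eta_s^2-\mathcal V\eta^2\,ds+K\mu(\eta)^2
\]
is nondegenerate and has index one on $H^1(0,\ell)$.
\end{lem}

\begin{proof}
The function $\eta_0$ has simple zeros at $0$ and $\ell$ and none in between, so it is a Dirichlet ground state. As $\mu(\eta_0)\ne0$, the form $Q_1$ is coercive on $H^1_0(0,\ell)$. It thus suffices to study $Q_1$ on the two-dimensional $Q_1$-orthogonal complement of $H_0^1(0,\ell)$. This complement consists of the solutions of
\[
(\vk^{p-2}\eta_s)_s+\mathcal V\eta=\frac\beta{\rho\vk},\qquad \beta:=Kc\,\mu(\eta).
\]
For these, $Q_1(\eta)=[\vk^{p-2}\eta\eta_s]_0^\ell$. Write $\eta=\eta_0\psi$. Multiplying the equation by $\eta_0$ and using \eqref{eq:eta0}, we find a constant $\alpha$ with
\begin{equation}\label{eq:psi}
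\frac Pu\,\psi_s=\alpha-\frac\beta u .
\end{equation}
If $\alpha=\beta=0$, then $\psi$ is constant and $\mu(\eta)=0$, so $\eta=0$. Hence $(\alpha,\beta)$ are linear coordinates on the complement.

Near $s=0$ we expand $\eta_0=ks+O(s^3)$ and $\psi=\psi_{-1}/s+\psi_0+O(s)$. At $s=0$ this gives $\vk^{p-2}\eta\eta_s=\vk^{p-2}k^2\psi_{-1}\psi_0=-\psi_0(\alpha-\beta/u)$, by \eqref{eq:eta0} and \eqref{eq:psi}. Since $u_s(0)=0$, this is minus the constant Laurent coefficient of $\psi(\alpha-\beta/u)$. The same holds at $s=\ell$. Therefore
\[
Q_1(\eta)=-\,{\rm f.p.}\!\int_0^\ell\Big(\psi\Big(\alpha-\frac\beta u\Big)\Big)_s\,ds
=-\,{\rm f.p.}\!\int_0^\ell\frac{(\alpha u-\beta)^2}{uP}\,ds-\frac{\beta\mu(\eta)}c .
\]
Here the finite part is the difference of the constant Laurent coefficients of a primitive at $\ell$ and at $0$.

For an analytic function $g$ of $z$ we have $-\,{\rm f.p.}\int_0^\ell g/P\,ds=\Lm(g)$. Indeed, near $z_\pm$ a primitive is a constant plus an odd Laurent series in $|z-z_\pm|^{1/2}$, hence in the distance from $s$ to the endpoint. The contour integral is twice the difference of the two constants. With \eqref{eq:id3} we conclude that
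\[
Q_1(\eta)=\Lm\Big(\frac{(\alpha u-\beta)^2}u\Big)-\frac{\beta^2}{Kc^2}
=\alpha^2\Lm(u)-2\alpha\beta\Lm(1)+\beta^2\Lm(v).
\]
The determinant of this form is $-D$, which is negative by Lemma~\ref{lem:arc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}\,{\rm(i)}]
We use the Fourier decomposition of Bott \cite{Bott}. After complexification, the space of fields is the $Q$-orthogonal sum of the spaces
\[
X_\omega:=\{V\mid \mR^{-1}V(s+2\ell)=\omega V(s)\},\qquad\omega^{dm}=1 .
\]
In $X_\omega$ the functions $\vp$ and $\eta$ are multiplied by $\omega$ after one period $2\ell$. For $V\in X_\omega$, the vector $\int_IV\,ds$ lies in $\ker(\mR^{-1}-\omega)$. Hence $\mT$ is the sum of the spaces $\mT\cap X_\omega$, and $X_\omega\subset\mT$ unless $\omega$ is one of the three distinct numbers $1,e^{\pm2i\vt}$. In these three cases the constraint amounts to at most one linear condition.

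\smallskip
\emph{The case $\omega\ne1$.} Here $\chi$ and $\eta$ are independent variables, so $Q$ has on $X_\omega$ the index and nullity of $Q_0$. Let $\nu_0<\nu_1\le\nu_2<\dots$ be the $2\ell$-periodic eigenvalues of the Hill operator associated with $Q_0$. We use two standard facts \cite[Chapters 2 and 3]{Eas}. A periodic eigenfunction with exactly two zeros per period belongs to $\nu_1$ or $\nu_2$. For $|\omega|=1$, $\omega\ne1$, the problem with multiplier $\omega$ has exactly two eigenvalues below $\nu_1$ and none in $[\nu_1,\nu_2]$. Applied to $\eta_0$, these facts show that $Q$ is nondegenerate of index two on $X_\omega$.

If $\omega=e^{\pm2i\vt}$, take $\xi\ne0$ with $\mR^{-1}\xi=\omega\xi$. Then $\xi\times T$ is a nonzero element of the kernel of $Q$ on $\mT\cap X_\omega$. So this space is the $Q$-orthogonal hyperplane of the null vector $\xi\times T$ in $X_\omega$. On it $Q$ has index one and nullity one.

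\smallskip
\emph{The case $\omega=1$.} All integrals are now over $[-\ell,\ell]$. Since $V\cdot e=-\vp u_s+cu\eta/(\rho\vk)$, the constraint is $\int u\chi=0$. Periodicity of $\vp$ means $\int\chi=\hat\mu:=c\int\eta/(\rho\vk)$. As $\int u(1/u-1/h)=0$, we can write
\[
\chi=\chi_0+\frac{\hat\mu}{2J}\Big(\frac1u-\frac1h\Big),\qquad\int\chi_0=\int u\chi_0=0 .
\]
The independent variables are $\chi_0$, $\eta$ and the mean value of $\vp$, and
\[
\frac{Q(V)}{dm}=(p-1)\int u\chi_0^2+\int(\vk^{p-2}\eta_s^2-\mathcal V\eta^2)+\frac K2\hat\mu^2 .
\]
The mean value of $\vp$ gives one null direction, and the first term is positive definite in $\chi_0$. The rest splits according to the parity of $\eta$. For odd $\eta$ we have $\hat\mu=0$ and $\eta(0)=\eta(\ell)=0$, so the form is nonnegative with kernel spanned by $\eta_0$. For even $\eta$ it equals $2Q_1$. By Lemma~\ref{lem:half}, the index on $\mT\cap X_1$ is one and the nullity is two.

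\smallskip
Summing over $\omega$, we obtain the index $2(dm-3)+3=2dm-3$ and the nullity $4$.
\end{proof}

\subsection{Local minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:stab}\,{\rm(ii)}]
The once covered circle is a global minimizer by the inequalities of Fenchel and H\"older. Let $T$ be any other critical point. It suffices to find unit vector fields $T_\ve\to T$ in $W^{1,p}$ and $\delta>0$ with
\begin{equation}\label{eq:comp}
\int_IT_\ve\,ds=O(\ve^2),\qquad\mL(T_\ve)\le\mL(T)-\delta\ve^2 .
\end{equation}
Indeed, since $A_T$ is invertible, there are vectors $x_\ve=O(\ve^2)$ such that $(T_\ve+x_\ve)/|T_\ve+x_\ve|\in\mA$. This correction changes $\mL$ by $o(\ve^2)$, because $\mL$ is of class $C^1$ on unit vector fields and critical at $T$. As $\mL=F_p$ on $\mA$, it follows that $T$ is not a local minimizer.

For the knots and their coverings, part (i) provides a smooth $V\in\mT$ with $Q(V)<0$, and we take $T_\ve=(T+\ve V)/|T+\ve V|$.

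For a planar curve let $\mathbf n$ be a unit normal to its plane, and put $T_\ve=\cos(\ve\eta)T+\sin(\ve\eta)\mathbf n$ with $\int_I\eta\,ds=0$. Then $|\partial_sT_\ve|^2=\vk^2\cos^2(\ve\eta)+\ve^2\eta_s^2$. For a $d$-fold circle, $d\ge2$, choose $\eta=\cos(2\pi s/L)$. The second derivative of $\mL(T_\ve)$ at $\ve=0$ is $\vk^{p-2}\int_I\eta_s^2-\vk^2\eta^2\,ds$, which is negative since $\vk=2\pi d/L$.

For a covering of the figure-eight choose $\eta=|w|^{q-1}w$. This function has mean zero, $\eta^2=u^2$ and $\eta_s^2=\vk^2(1-z^2)$. Hence
\[
\mL(T_\ve)=\int_I\frac up\big(\cos^2(\ve u)+\ve^2(1-z^2)\big)^{p/2}-bz\cos(\ve u)\,ds
\]
is smooth near $\ve=0$, although $\vk$ has zeros. Since $u(1-z^2)=u_s\tilde y$, its second derivative at $\ve=0$ is
\[
\int_Iu(1-z^2)-(u-bz)u^2\,ds=-\int_Iu\big(\tilde y_s+(u-bz)u\big)\,ds .
\]
This is negative by \eqref{eq:super}, so \eqref{eq:comp} holds in all cases.
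\end{proof}

\subsection{The linearized equation}

At a closed $p$-elastica, $W$ has at most finitely many zeros, all simple, and $q-2>-1$. Hence the matrix $D\Psi(W)=|W|^{q-2}({\rm Id}+(q-2)|W|^{-2}W\otimes W)$ is integrable and almost everywhere invertible.

\begin{lem}\label{lem:nondeg}
Let $T$ be the tangent of a closed $p$-elastica in $\R^n$. Let $V,U\in W^{1,1}(I;\R^n)$ and $\nu\in\R^n$ satisfy $V\cdot T=0$, $\int_IV\,ds=0$ and
\begin{equation}\label{eq:lin}
V_s=D\Psi(W)U,\qquad U_s+(\vk^p+\lm\cdot T)V+(q\,T_s\cdot U+\nu\cdot T+\lm\cdot V)T=\nu .
\end{equation}
Then $V=t_0T_s+\Omega T$ for some $t_0\in\R$ and some skew matrix $\Omega$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the linear span of $T(I)$. It contains $\lm$ and $W$, so the system splits along $\Sigma\oplus\Sigma^\perp$.

\smallskip
\emph{Components orthogonal to $\Sigma$.} For $\mathbf n\in\Sigma^\perp$, the functions $\eta=V\cdot\mathbf n$ and $y=U\cdot\mathbf n$ solve
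\[
\eta_s=|W|^{q-2}y,\qquad y_s+(\vk^p+\lm\cdot T)\eta={\rm const}.
\]
With an arbitrary constant, the solutions on $\R$ form a three-dimensional space. It contains the functions $\eta=T\cdot x$, $x\in\Sigma$, which come from rotations. For the knots there are no others. For planar curves we must exhibit one solution that fails to be $L$-periodic with mean zero. For circles take $\eta=1$.

For the figure-eight let $w(0)=0$, and suppose that all solutions of the homogeneous system are $L$-periodic. Its monodromy over $[0,2\ell]$ then has finite order and determinant one. It has the eigenvalue $-1$ because of the solution $\sin\theta$, so it equals $-{\rm Id}$. Thus the solution with $\eta(0)=0$, $y(0)=1$ has $\eta(2\ell)=0$. It is positive on $(0,2\ell)$ by Sturm's separation theorem, since $\sin\theta$ vanishes only once there. By \eqref{eq:super},
\[
0=[\eta\tilde y-uy]_0^{2\ell}=\int_0^{2\ell}\eta\big(b+h(u-bz)\big)\,ds>0,
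\]
a contradiction.

\smallskip
\emph{Components in $\Sigma$.} For the knots, \eqref{eq:lin} says that $V$ is in the kernel of $Q|_\mT$, and Theorem~\ref{thm:stab}\,(i) applies. For a planar curve with tangent angle $\theta$, let $N=\partial_\theta T$, $V=\xi N$ and $y=U\cdot N$. Then \eqref{eq:lin} gives
\[
\xi_s=(q-1)|W|^{q-2}y,\qquad y_s=\nu\cdot N-(\lm\cdot T)\xi .
\]
For circles $\lm=0$, so $\int_Iy\xi_s\,ds=-\nu\cdot\int_IV\,ds=0$ and $\xi$ is constant.

For the figure-eight we subtract a suitable constant from $\xi$, which corresponds to a rotation. This achieves $y_s=-b(\xi\cos\theta+t\sin\theta)$ for some $t\in\R$. Differentiation shows that $q\theta_sy+\xi\sin\theta-t\cos\theta$ is constant. The integrals of $\cos\theta$ and of $\xi\sin\theta=V\cdot e$ vanish, and so does $(q-1)\int_I\theta_sy\,ds=\int_Iw\xi_s\,ds=b\int_I\xi\sin\theta\,ds$. Hence
\begin{equation}\label{eq:wr}
q\theta_sy+\xi\sin\theta=t\cos\theta .
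\end{equation}
Divide \eqref{eq:wr} by $1+\cos\theta>0$ and integrate. Integrating by parts with $\theta_s/(1+\cos\theta)=(\tan\frac\theta2)_s$, we obtain
\[
0=\int_I\xi\sin\theta\,ds+t\int_I\Big(\frac1{1+\cos\theta}-\cos\theta\Big)ds=t\int_I\frac{ds}{1+\cos\theta}.
\]
So $t=0$. Now $(\xi,y)$ and $(\theta_s,w_s)$ solve the same homogeneous linear system, and their Wronskian vanishes by \eqref{eq:wr}. Thus $\xi$ is a multiple of $\theta_s$.
\end{proof}

\section{Long time existence and convergence}\label{sec:5}

We use minimizing movements as in \cite{OPW}, but impose the closedness constraint at every step, as Novaga and Pozzi \cite{NP} do for networks.

\begin{lem}\label{lem:wp}
For every $T_0\in\mA$, problem \eqref{eq:P} has exactly one global weak solution. Its energy is locally absolutely continuous, and $\frac d{dt}F_p(T)=-\|T_t\|_2^2$.
\end{lem}

\begin{proof}
\emph{Existence.} Fix a time step $\delta>0$ and set $T^0=T_0$. By the direct method, let $T^k$ minimize $F_p(T)+\frac1{2\delta}\|T-T^{k-1}\|_2^2$ on $\mA$. Then
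\[
F_p(T^k)+\frac1{2\delta}\sum_{i=1}^k\|T^i-T^{i-1}\|_2^2\le F_p(T_0),\qquad
G(T^k,\lm^k)=({\rm Id}-T^k\otimes T^k)\frac{T^k-T^{k-1}}\delta
\]
for some $\lm^k\in\R^n$. Denote by $T^\delta,W^\delta,\lm^\delta$ the piecewise constant interpolants. The maps $T^\delta(t)$ are bounded in $W^{1,p}$ and satisfy $\|T^\delta(t)-T^\delta(t')\|_2^2\le C(|t-t'|+\delta)$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly on $I\times[0,\infty)$. The limit $T$ has values in $\mA$ and bounded energy, and the difference quotients converge weakly in $L^2$ to $T_t$.

Fix $t_*<\infty$. By Lemma~\ref{lem:apriori}, $\lm^\delta$ is bounded in $L^2(0,t_*)$ and $W^\delta$ in $L^2(0,t_*;H^1)$. Convexity gives
\[
\int_0^{t_*}F_p(T^\delta)-F_p(T)\,dt\le-\int_0^{t_*}\!\!\int_IW^\delta_s\cdot(T^\delta-T)\,ds\,dt\to0 .
\]
Hence $T_s^\delta\to T_s$ strongly in $L^p(I\times(0,t_*))$. We can now pass to the limit in the discrete equation. Since $T\cdot T_t=0$, the result is $T_t=G(T,\lm)$.

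\smallskip
\emph{Energy identity.} For any weak solution, $W_s\in L^2(0,t_*;L^2)$ by Lemma~\ref{lem:apriori}. Moreover $-W_s$ is a subgradient of the convex functional $F_p$ on $L^2(I;\R^n)$. The chain rule \cite[Lemme 3.3]{Bre} applies to $H^1$-curves with a square integrable subgradient. It shows that $F_p(T)$ is absolutely continuous with derivative $-\int_IW_s\cdot T_t\,ds$. This equals $-\|T_t\|_2^2$, because $T\cdot T_t=0$ and $\int_IT_t\,ds=0$.

\smallskip
\emph{Uniqueness.} Let $\tilde T$ be a second solution. We use the monotonicity of $x\mapsto|x|^{p-2}x$, the constraint $\int_I(T-\tilde T)\,ds=0$, and $T\cdot(T-\tilde T)=\frac12|T-\tilde T|^2$. They give
\[
\frac d{dt}\|T-\tilde T\|_2^2\le\int_I\big(\vk^p+\lm\cdot T+\tilde\vk^p+\tilde\lm\cdot\tilde T\big)|T-\tilde T|^2\,ds .
\]
By Lemma~\ref{lem:apriori} the bracket is at most $C(1+\|T_t\|_2^2+\|\tilde T_t\|_2^2)$, which is locally integrable in time. Gronwall's inequality yields $T=\tilde T$.
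\end{proof}

The next lemma is a gradient inequality of \L ojasiewicz--Simon type \cite{Sim}. It rests on the well-known principle that nondegeneracy modulo symmetries gives the optimal exponent, and it needs no analyticity.

\begin{lem}\label{lem:loj}
Let $T_k\in\mA$ have bounded energy, and let $G_k:=G(T_k,\lm_k)\to0$ in $L^2$. Then a subsequence converges in $C^1$ to the tangent $T$ of a closed $p$-elastica, and along it
\[
F_p(T_k)-F_p(T)\le C\|G_k\|_2^2
\]
with $C$ independent of $k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:apriori}, a subsequence of $(T_k,W_k,\lm_k)$ converges uniformly to some $(T,W,\lm)$ with $G(T,\lm)=0$. Since $\partial_sT_k=\Psi(W_k)$, the convergence of $T_k$ is in $C^1$.

Orthogonal maps and shifts of $s$ form a compact group that preserves $F_p$ and $\|G\|_2$. To prove the inequality we may therefore replace $T_k$ by an image under this group that is closest to $T$ in $L^2$. The convergence persists, by the same compactness and because $T$ determines $W$ and $\lm$. In addition, $T_k-T$ is now $L^2$-orthogonal to $T_s$ and to $\Omega T$ for all skew $\Omega$. We claim that
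\[
\ve_k:=\|T_k-T\|_\infty+\|W_k-W\|_\infty+|\lm_k-\lm|\le C\|G_k\|_2 .
\]

If not, then $\|G_k\|_2=o(\ve_k)$ along a subsequence. Put $(V_k,U_k,\nu_k):=(T_k-T,W_k-W,\lm_k-\lm)/\ve_k$. By the definition of $G$, the derivatives $\partial_sU_k$ are bounded in $L^2$. The elementary inequality $|\Psi(x)-\Psi(y)|\le C(|x|+|y|)^{q-2}|x-y|$ gives
\[
|\partial_sV_k|\le C(1+|W|^{q-2})\in L^1(I).
\]
So a subsequence converges uniformly to a limit $(V,U,\nu)\ne0$. By dominated convergence the limit satisfies the assumptions of Lemma~\ref{lem:nondeg}. That lemma and the orthogonality force $V=0$. Then \eqref{eq:lin} gives $U=0$ and $A_T\nu=0$, a contradiction. The claim is proved.

Finally, by convexity,
\begin{align*}
F_p(T_k)-F_p(T)&\le-\int_I\partial_sW_k\cdot(T_k-T)\,ds\\
&=-\int_IG_k\cdot(T_k-T)\,ds+\frac12\int_I(\vk_k^p+\lm_k\cdot T_k)|T_k-T|^2\,ds\le C\|G_k\|_2^2 .\qedhere
\end{align*}
\end{proof}

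\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $T$ be the solution from Lemma~\ref{lem:wp}. Put $F_\infty:=\lim_{t\to\infty}F_p(T(t))$ and $g(t):=F_p(T(t))-F_\infty\ge0$. There is $C$ such that $g(t)\le C\|T_t(t)\|_2^2$ for almost all large $t$. Otherwise we would find times $t_k\to\infty$, at which the equation holds, with $g(t_k)>k\|T_t(t_k)\|_2^2$. This contradicts Lemma~\ref{lem:loj}, whose limit has energy $F_\infty$.

Since $g'=-\|T_t\|_2^2$, the function $g$ decays exponentially. From $\int_t^{t+1}\|T_t\|_2\,dt\le g(t)^{1/2}$ we see that $T(t)$ converges exponentially in $L^2$ to some $T_\infty$. Apply Lemma~\ref{lem:loj} along times at which $T_t\to0$. It shows that $T_\infty$ is the tangent of a closed $p$-elastica of energy $F_\infty$, and Theorem~\ref{thm:class} lists these curves.

By the uniform convexity of $\|\cdot\|_p^p$ on bounded sets,
\begin{align*}
C^{-1}\|\partial_s(T-T_\infty)\|_p^{\max\{2,p\}}
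&\le F_p(T)-F_p(T_\infty)-\int_IW_\infty\cdot\partial_s(T-T_\infty)\,ds\\
&\le g(t)+C\|T-T_\infty\|_2 .
\end{align*}
Hence the convergence is exponential in $W^{1,p}(I)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} S.~Blatt, C.~Hopper and N.~Vorderobermeier, A regularized gradient flow for the $p$-elastic energy, arXiv:2104.10388.

\bibitem{Bott} R.~Bott, On the iteration of closed geodesics and the Sturm intersection theory, \emph{Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BJK} J.~C.~Bronski, M.~A.~Johnson and T.~Kapitula, An index theorem for the stability of periodic travelling waves of Korteweg--de Vries type, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 141 (2011), 1141--1173.

\bibitem{Eas} M.~S.~P.~Eastham, \emph{The spectral theory of periodic differential equations}, Scottish Academic Press, 1973.

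\bibitem{G} F.~Gruen, Existence of closed non-planar $p$-elasticae, arXiv:2609.02073.

\bibitem{GM} F.~Gruen and T.~Miura, Regularity and structure of non-planar $p$-elasticae, arXiv:2501.07987.

\bibitem{LS84} J.~Langer and D.~A.~Singer, Knotted elastic curves in $\R^3$, \emph{J. London Math. Soc.} (2) 30 (1984), 512--520.

\bibitem{LS85} J.~Langer and D.~A.~Singer, Curve straightening and a minimax argument for closed elastic curves, \emph{Topology} 24 (1985), 75--88.

\bibitem{MY} T.~Miura and K.~Yoshizawa, Complete classification of planar $p$-elasticae, arXiv:2203.08535.

\bibitem{MY2} T.~Miura and K.~Yoshizawa, General rigidity principles for stable and minimal elastic curves, arXiv:2301.08384.

\bibitem{NP} M.~Novaga and P.~Pozzi, A second order gradient flow of $p$-elastic planar networks, \emph{SIAM J. Math. Anal.} 52 (2020), 682--708.

\bibitem{OPW} S.~Okabe, P.~Pozzi and G.~Wheeler, A gradient flow for the $p$-elastic energy defined on closed planar curves, arXiv:1811.06608.

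\bibitem{OW} S.~Okabe and G.~Wheeler, The $p$-elastic flow for planar closed curves with constant parametrization, arXiv:2104.03570.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and theorems in analysis II}, Springer, 1976.

\bibitem{Sim} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{Wat} K.~Watanabe, Planar $p$-elastic curves and related generalized complete elliptic integrals, \emph{Kodai Math. J.} 37 (2014), 453--474.

\bibitem{Wen} Y.~Wen, $L^2$ flow of curve straightening in the plane, \emph{Duke Math. J.} 70 (1993), 683--698.

\end{thebibliography}

\end{document}
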